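\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ee}{\mathfrak{E}}

\begin{document}

\title[Exceptional slopes of piecewise affine contractions]
{Exceptional slopes of piecewise affine contractions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $0=a_0<a_1<\cdots<a_k=1$ and $b_1,\ldots,b_k\in\Rr$. For $0<\lambda<1$, let $f_\lambda$ be the map of $[0,1)$ given on $[a_{i-1},a_i)$ by $x\mapsto\lambda x+b_i\pmod 1$. Gaiv\~ao and Nogueira showed that, if no difference $a_i-b_j$ is an integer, then the slopes $\lambda$ for which $f_\lambda$ is not asymptotically periodic form a set of zero Hausdorff dimension. We give a short, elementary and self-contained proof of this theorem, which does not need the hypothesis on the differences $a_i-b_j$.
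\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
Let $I=[0,1)$ and $k\geq1$. We fix once and for all points $0=a_0<a_1<\cdots<a_k=1$ and real numbers $b_1,\ldots,b_k$. Each slope $0<\lambda<1$ then defines a \textit{piecewise $\lambda$-affine map} $f_\lambda\colon I\to I$ by
$$
f_\lambda(x)=\lambda x+b_i \pmod 1,\qquad x\in[a_{i-1},a_i),\quad 1\leq i\leq k.
$$
This map is \textit{asymptotically periodic} if it has finitely many periodic orbits and the $\omega$-limit set $\omega(f_\lambda,x)$ of each $x\in I$ is one of them. We are concerned with the exceptional set
$$
\Ee=\{\lambda\in(0,1)\colon f_\lambda\text{ is not asymptotically periodic}\}.
$$

Exceptional sets have mostly been studied with the slope fixed and a common parameter added to the $b_i$. In that setting they have zero Lebesgue measure, by Nogueira, Pires and Rosales \cite{NPR18}. That their Hausdorff dimension is zero was shown in \cite{LN18,JO19} for contracted rotations (the case $k=1$), in \cite{P19} for certain injective maps with $1/\lambda$ an integer, and in \cite{G22} in general. The case of a varying slope is the main theorem of Gaiv\~ao and Nogueira \cite[Theorem 5]{GN22}. It states that $\dim_H\Ee=0$ when the parameters are \textit{$\Zz$-independent}, that is, when $a_i-b_j\notin\Zz$ for all $i,j$. We prove it here without that restriction.

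\begin{theorem}\label{th:main}
For every choice of $a_1,\ldots,a_{k-1}$ and $b_1,\ldots,b_k$, the set $\Ee$ has zero Hausdorff dimension.
\end{theorem}

As in \cite{GN22}, we cover $\Ee$ by exponentially small sets indexed by itineraries. The argument of \cite{GN22} first discards the slopes at which the branches bifurcate or a singular connection occurs. It then obtains asymptotic periodicity from invariant quasi-partitions, counts the itineraries of all the maps near a given one, and bounds the size of the covering sets by a \L{}ojasiewicz-type inequality for polynomials. The later papers \cite{G22,GP24} also count itineraries over a neighbourhood of parameters. Two observations allow us to dispense with all these steps.

The first is that orbit points are nonnegative. Hence, along a fixed itinerary, the effects of a change of slope at successive times cannot cancel, and subtracting two orbits gives a linear estimate in place of the \L{}ojasiewicz inequality (Lemma~\ref{lem:slopes}). Only orbits which approach one of $a_1,\ldots,a_k$ \emph{from the left} matter (Lemma~\ref{lem:periodic}), and for these the estimate never degenerates. This is why $\Zz$-independence is not needed.

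The second is that slopes can be grouped by their set of itineraries of one suitable order, instead of by proximity. There are only countably many groups, so it is enough to count the itineraries of a single map, and no perturbation argument is required.

Several ingredients are borrowed. Lemma~\ref{lem:entropy} and its proof are essentially \cite[Proposition 11]{GN22}. Lemma~\ref{lem:periodic} is a one-sided form of the known principle that an attractor which avoids the discontinuities consists of periodic orbits \cite{BD09,CGMU16}, and its proof ends with a classical argument on local contractions \cite{E62}. Monotone dependence on the slope is a familiar tool for the expanding maps $x\mapsto\beta x\pmod 1$, see for instance \cite{S97}. The grouping is in the spirit of the fact that the numbers with a zero entropy expansion form a set of dimension zero \cite{MM12}, which Pires \cite{P19} applied to piecewise contractions. No result from these papers is assumed below.

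Sections~\ref{sec:preliminary} and~\ref{sec:periodic} deal with a single map: we count its itineraries and give a criterion for asymptotic periodicity. In Section~\ref{sec:slopes} we compare two slopes, and in Section~\ref{sec:proof} we deduce Theorem~\ref{th:main}.

\section{Preliminary results}\label{sec:preliminary}

\noindent
We will use two finite sets which do not depend on $\lambda$,
$$
A=\{a_1,\ldots,a_k\}\quad\text{and}\quad D=(\{b_1,\ldots,b_k\}+\Zz)\cap(-1,1).
$$
Note that $1\in A$. In this section and the next, $\lambda$ is fixed and $f=f_\lambda$. The orbit $x_j=f^j(x)$ of a point $x\in I$ satisfies
$$
x_{j+1}=\lambda x_j+d_j\quad\text{with } d_j\in D .
$$
We call the word $(d_0,\ldots,d_{n-1})$ the \textit{itinerary of order $n$} of $x$, and we write $\I_n(\lambda)\subset D^n$ for the set of these words as $x$ ranges over $I$.

Cut $I$ at the points $a_i$ and at the finitely many zeros of $f$. This gives a finite partition $\Pp_1$ of $I$ into intervals $[u,v)$ on each of which $f(x)-\lambda x$ is constant. Each right endpoint $v$ satisfies
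\begin{equation}\label{eq:endpoint}
v\in A\qquad\text{or}\qquad \lim_{x\to v^-}f(x)=1.
\end{equation}
Let $\Pp_n$ be the partition of $I$ into the nonempty sets of the form
$$
J_0\cap f^{-1}(J_1)\cap\cdots\cap f^{-(n-1)}(J_{n-1}),\qquad J_0,\ldots,J_{n-1}\in\Pp_1.
$$
By induction, these sets are half-open intervals on which $f^n$ is affine with slope $\lambda^n$. The itinerary of order $n$ is constant on each of them, so $\#\I_n(\lambda)\leq\#\Pp_n$.

\begin{lemma}\label{lem:entropy}
For every $0<\rho<1$, we have $\rho^n\,\#\I_n(\lambda)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Choose $q\geq1$ with $2\rho^q<1$. Let $n$ be so large that every interval of $\Pp_q$ is longer than $\lambda^n$. For $J\in\Pp_n$, the interval $f^n(J)$ has length at most $\lambda^n$, so it meets at most two intervals of $\Pp_q$. Thus $\#\Pp_{n+q}\leq2\,\#\Pp_n$ for all large $n$. Since $2\rho^q<1$, it follows that $\rho^n\,\#\Pp_n\to0$.
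\end{proof}

\section{Asymptotic periodicity}\label{sec:periodic}

\noindent
We say that $v$ is a \textit{left accumulation point} of a set $X\subset I$ if $X$ meets $(v-\varepsilon,v)$ for every $\varepsilon>0$.

\begin{lemma}\label{lem:periodic}
If, for some $n\geq1$, the set $f^n(I)$ has no left accumulation point in $A$, then $f$ is asymptotically periodic.
\end{lemma}

\begin{proof}
Put $X=f^n(I)$, so that $f(X)\subset X$, and let $[u,v)\in\Pp_1$. If $v$ were a left accumulation point of $X$, then $v\notin A$, and by \eqref{eq:endpoint} the point $1\in A$ would be a left accumulation point of $f(X)\subset X$. This is excluded. Therefore the closure of $X\cap[u,v)$ in $\Rr$ is a compact subset of $[u,v)$.

These finitely many compact sets are pairwise disjoint, and their union is $K:=\overline X$. Hence $K\subset I$, and there is $\varepsilon>0$ such that any two points of $K$ at distance less than $\varepsilon$ lie in the same interval of $\Pp_1$. In particular $f|_K$ is continuous, so $f(K)\subset K$. By induction on $j\geq0$,
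\begin{equation}\label{eq:local}
|f^j(x)-f^j(y)|=\lambda^j|x-y|\qquad\text{if } x,y\in K\text{ and }|x-y|<\varepsilon.
\end{equation}

Every orbit enters $K$ and stays there. By the pigeonhole principle, it contains a point $x\in K$ with $|f^p(x)-x|<\varepsilon$ for some $p\geq1$. By \eqref{eq:local} we have $|f^{(j+1)p}(x)-f^{jp}(x)|\leq\lambda^{jp}$, so $f^{jp}(x)$ converges to some $z\in K$. As $f|_K$ is continuous, $f^p(z)=z$ and $\omega(f,x)$ is the orbit of $z$.

Finally, all periodic points lie in $K$. Applying \eqref{eq:local} with $j$ a common period, we see that two distinct periodic points are at distance at least $\varepsilon$. So there are finitely many of them.
\end{proof}

\section{Slopes with a common itinerary}\label{sec:slopes}

\noindent
We now let the slope vary. For $w\in D^n$ and $a\in A$, let $E(w,a)$ be the set of $\lambda\in(0,1)$ for which $a$ is a left accumulation point of
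$$
\{f_\lambda^n(x)\colon x\in I\text{ has itinerary } w\text{ under }f_\lambda\}.
$$
The set $f_\lambda^n(I)$ is the finite union of these sets over $w\in\I_n(\lambda)$. Hence Lemma~\ref{lem:periodic} shows that, for every $n\geq1$,
\begin{equation}\label{eq:cover}
\lambda\in\Ee\quad\Longrightarrow\quad\lambda\in E(w,a)\ \text{ for some } w\in\I_n(\lambda)\text{ and } a\in A.
\end{equation}
Let $\gamma>0$ be the least positive number of the form $a-d$ with $a\in A$ and $d\in D$.

\begin{lemma}\label{lem:slopes}
Let $n\geq1$, $w\in D^n$ and $a\in A$. If $\lambda,\mu\in E(w,a)$, then
$$
|\lambda-\mu|\leq\mu^n/\gamma .
$$
\end{lemma}

\begin{proof}
Let $(x_j)$ be an orbit of $f_\lambda$ and $(y_j)$ an orbit of $f_\mu$, both with itinerary $w=(d_0,\ldots,d_{n-1})$. For $0\leq j<n$ we have
$$
x_{j+1}-y_{j+1}=\mu(x_j-y_j)+(\lambda-\mu)x_j,
$$
and therefore
$$
x_n-y_n=\mu^n(x_0-y_0)+(\lambda-\mu)\sum_{j=0}^{n-1}\mu^{n-1-j}x_j .
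$$
All the $x_j$ are nonnegative, so the sum is at least $x_{n-1}$, and
$x_{n-1}\geq\lambda x_{n-1}=x_n-d_{n-1}\geq0$. Consequently,
$$
(x_n-d_{n-1})\,|\lambda-\mu|\leq|x_n-y_n|+\mu^n .
$$
By hypothesis, the two orbits can be chosen with $x_n$ and $y_n$ smaller than $a$ and arbitrarily close to $a$. In particular $d_{n-1}\leq x_n<a$, so that $a-d_{n-1}\geq\gamma$. Letting $x_n$ and $y_n$ tend to $a$, we obtain $\gamma|\lambda-\mu|\leq\mu^n$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\noindent
Fix $\sigma>0$. We show that $\mathcal H^\sigma(\Ee)=0$, where $\mathcal H^\sigma$ denotes the $\sigma$-dimensional Hausdorff outer measure. For $m\geq1$ and a nonempty set of words $W\subset D^m$, put
$$
Z_W=\left\{\lambda\in\Ee\colon\ \I_m(\lambda)=W\ \text{ and }\ \lambda^{\sigma m}\,\#W\leq\tfrac12\right\}.
$$
By Lemma~\ref{lem:entropy} with $\rho=\lambda^\sigma$, each $\lambda\in\Ee$ belongs to one of these countably many sets. So it suffices to prove that $\mathcal H^\sigma(Z_W)=0$ for fixed $m$ and $W$.

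Define $0<r<1$ by $r^{\sigma m}\,\#W=\frac12$, so that $Z_W\subset(0,r]$, and let $\ell\geq1$. If $\lambda\in Z_W$, then every itinerary of order $m\ell$ of $f_\lambda$ is a concatenation of $\ell$ words of $W$. By \eqref{eq:cover}, $Z_W$ is therefore covered by the $k(\#W)^\ell$ sets
$$
E(w,a)\cap(0,r],\qquad w\in W^\ell,\quad a\in A.
$$
By Lemma~\ref{lem:slopes}, each of them has diameter at most $r^{m\ell}/\gamma$. The sum of the $\sigma$-th powers of their diameters is thus at most
$$
k\,(\#W)^\ell\left(\frac{r^{m\ell}}{\gamma}\right)^{\sigma}=\frac{k}{\gamma^\sigma\,2^{\ell}} .
$$
Letting $\ell\to\infty$ gives $\mathcal H^\sigma(Z_W)=0$. As $\sigma>0$ was arbitrary, $\dim_H\Ee=0$.\qed

\medskip

We close with two complements, neither of which was used above.

\begin{remark}
The same covers show that $Z_W$ has upper box dimension at most $\sigma$. Hence the packing dimension of $\Ee$ is also zero.
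\end{remark}

\begin{remark}
In \cite{GN22} the dimension statement is accompanied by the fact that $f=f_\lambda$ has at most $k$ periodic orbits \cite[Corollary 3]{GN22}. For completeness, here is a condensed form of the argument given there. For a periodic orbit $O$, let $t$ be the least nonnegative number of the form $y-a_i$ with $y\in O$ and $0\leq i<k$. If $y\in O$ and $0\leq h\leq t$, then $y-h$ and $y$ lie in the same interval $[a_{j-1},a_j)$, and $f(y)-\lambda h\geq f(y)-t\geq0$. Hence $f(y-h)=f(y)-\lambda h$. Iterating, we get $\omega(f,a_i)=O$ for an index $i$ at which the minimum is attained. So every periodic orbit is the $\omega$-limit set of one of the $k$ points $a_0,\ldots,a_{k-1}$.
\end{remark}

\end{document}
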